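\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\N}{\mathbb N_0}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Universal sums of generalized polygonal numbers of prime length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_m(x)$ be the generalized $m$-gonal number of length $|x|$, and consider sums $\alpha_1P_m(x_1)+\cdots+\alpha_kP_m(x_k)$ with positive integer coefficients. We prove that for large $m$, any such sum representing $1,\dots,m-4$ represents every integer $N\ge Cm^2$ with all lengths equal to $0$, $1$ or a prime. (If $m\equiv4\pmod 6$, the length $6$ is also admitted.) This gives a ``$15$-theorem'' for prime lengths. We show that its optimal bound has exact order $m^2$, although the bound for unrestricted lengths is linear. Linear growth returns when a suitable fixed finite set of lengths is admitted as well. Finally, for unrestricted lengths and coefficients less than $m-2$, we prove that the optimal bound equals a linear polynomial in $m$ for all large $m$.
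\end{abstract}

\maketitle

\section{Introduction}
Fix an integer $m\ge3$. For $x\in\Z$, the integer
$$
P_m(x)=(m-2)\frac{x(x-1)}2+x
$$
is a {\it generalized $m$-gonal number}, and $|x|$ is its {\it length}.

Fermat claimed that $m$ summands $P_m(x)$ with $x\ge0$ suffice for every non-negative integer. This was established by Lagrange for squares, by Gauss for triangular numbers, and by Cauchy in general. To allow weights, let $\alpha=(\alpha_1,\dots,\alpha_k)$ be a sequence of positive integers and put
$$
\Phi_\alpha(x_1,\dots,x_k)=\alpha_1P_m(x_1)+\cdots+\alpha_kP_m(x_k).
$$
We call $\Phi_\alpha$ a {\it sum of order $m$}. For $X\subset\Z$, it represents $N$ {\it over $X$} if $N\in\Phi_\alpha(X^k)$, and it is {\it universal over $X$} if this holds for all $N\ge0$. When no set is named, $X=\Z$. Let $\gamma_m(X)$ be the least $\gamma$ such that every sum of order $m$ representing $1,\dots,\gamma$ over $X$ is universal over $X$, and write $\gamma_m=\gamma_m(\Z)$.

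The ``$15$-theorem'' of Conway and Schneeberger (see \cite{b}) gives $\gamma_4=15$. Bosma and Kane \cite{bk} found $\gamma_3=8$, Ju and Oh \cite{jo} found $\gamma_8=60$, and Ju \cite{ju} found $\gamma_5=109$. For general $m$, Kane and Liu \cite{kl} showed $m-4\le\gamma_m\ll m^{7+\epsilon}$, and Kim and Park \cite{kp} showed $\gamma_m\ll m$. By a theorem of Park \cite{park}, a sum of large order that represents $1,\dots,m-4$ misses only integers of size $O(m^3)$.

Recently, Banerjee, Kane and Ng \cite{bkn} considered almost prime lengths. Let $P_{L,S}$ consist of $0$ and the integers having at most $L$ prime factors outside $S$, counted with multiplicity. For $S=\{2,3\}$ and odd $m\ge11$ with $m\not\equiv4\pmod3$, they proved
$$
\gamma_m(P_{L,S})\ll m^{7980}\qquad(L\ge900).
$$
They obtained a linear bound when, in addition, $L\ge1+7980\log_5(m-2)$.

In this paper we reach prime lengths and find the true exponent. Put
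$$
\cP=\{0,\pm1\}\cup\{\pm p: p\text{ prime}\},\qquad
\cP_m=\begin{cases}\cP&\text{if }m\not\equiv4\pmod6,\\ \cP\cup\{\pm6\}&\text{if }m\equiv4\pmod6.\end{cases}
$$
We prove that there is an absolute constant $C$ such that, for large $m$, a sum representing $1,\dots,m-4$ represents every $N\ge Cm^2$ over $\cP_m$ (Theorem \ref{upper}). The exponent $2$ is optimal even over $\Z$. Our main result is that
$$
\tfrac1{24}(m-2)^2<\gamma_m(\cP_m)\le Cm^2
$$
for all large $m$, and that the same holds for squarefree lengths (Theorem \ref{main}). Thus the linear growth of $\gamma_m$ fails for primes. On the other hand, a universal sum of large order remains universal when its lengths are restricted to primes and absolutely bounded integers (Theorem \ref{transfer}). In particular, the linear bound of \cite{bkn} holds for large $m$ with an absolute $L$ and with $S$ empty.

In the last section we ask for a formula for the optimal bound over $\Z$. For sums with coefficients less than $m-2$, we show that it is exactly $A(m-2)+B$ for all large $m$, with fixed integers $A$ and $B$ (Theorem \ref{exact}). We do not compute $A$ and $B$, and we do not prove such a formula for $\gamma_m$ itself. Our constants are not explicit, and we do not decide whether the length $6$ is needed in $\cP_m$.

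The idea of solving a linear and a quadratic equation together, and filling the remaining gaps with zeros and ones, is Cauchy's. For weighted sums it was developed by Kim and Park \cite{kp} and Park \cite{park}. The solution of such a pair of equations in primes goes back to Hua \cite{hua}. The principal new ingredients are the uniform local statement in Proposition \ref{local}, the example in Theorem \ref{lower}(ii), and the construction in Lemma \ref{stretch}.

We write $\N$ for the set of non-negative integers, $\hZ=\prod_p\Z_p$, and $e(\theta)=e^{2\pi i\theta}$. The distance from $\theta$ to $\Z$ is $\|\theta\|$. The {\it truant} of a non-universal sum is the least positive integer it misses. For the local theory of quadratic forms we refer to \cite{om}.

\section{General tools}
Throughout, $M=m-2$ and $T(x)=x(x-1)/2$, so that $P(x):=P_m(x)=MT(x)+x$. Put $\sigma_i=\alpha_1+\cdots+\alpha_i$, let $\sigma$ be the sum of all the coefficients, and define
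$$
F_\alpha(x)=\Big(\sum\alpha_iT(x_i),\ \sum\alpha_ix_i\Big).
$$
If $F_\alpha(x)=(j,b)$, then $\Phi_\alpha(x)=jM+b$. Since $-T(y)\le y\le T(y)+1$ for $y\in\Z$, we also have
\begin{equation}\label{range}
-j\le b\le\sigma+j.
\end{equation}
In particular, a representation of an integer less than $M-1$ has all $x_i\in\{0,1\}$.

A finite or infinite sequence $\alpha$ is {\it complete} if $\alpha_i\le\sigma_{i-1}+1$ for every $i$ (compare \cite{brown}). In that case $\alpha_i\le2^{i-1}$, and the subset sums of $\alpha_1,\dots,\alpha_i$ are $0,1,\dots,\sigma_i$.

Suppose that $\alpha_1\le\alpha_2\le\cdots$ and that $\Phi_\alpha$ represents $1,\dots,m-4$. Let $n$ be least with $\sigma_n\ge M-2$. For $i\le n$, the integer $\sigma_{i-1}+1$ is a subset sum involving an index at least $i$. Hence
\begin{equation}\label{prefix}
(\alpha_1,\dots,\alpha_n)\text{ is complete},\qquad M-2\le\sigma_n<2M,\qquad 2^n>M-2.
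\end{equation}

\begin{lem}\label{plane}
Let $q$ be a positive definite integer-valued quadratic form on a lattice $\Lambda$ of rank five. There is a positive integer $d$ such that, for every prime $p$, every nonzero $\lambda\in\Z_p$ and every linear form $\ell:\Lambda_p\to\Z_p$, the values of $\lambda q+\ell$ on $\Lambda_p$ include $\lambda d\Z_p$.
\end{lem}

\begin{proof}
Since $\Lambda_p$ is isotropic, it contains vectors $v,v'$ with $q(sv+tv')=d_pst$ and $d_p\ne0$. For almost all $p$ we may take $d_p$ to be a unit. Choose $d$ divisible by every $d_p$, and put $\delta=\lambda d_p$. On the span of $v,v'$ our polynomial is $\delta st+cs+c't$. If $c$ or $c'$ lies outside $p\delta\Z_p$, one variable alone gives every element of $\delta\Z_p$. Otherwise take $t=1$; then $(\delta+c)s+c'$ runs through $\delta\Z_p$.
\end{proof}

The formula $P(x)=MT(x)+x$ makes sense for $M,x\in\hZ$. Since $P(0)\ne P(1)$ modulo every prime, $P$ takes each value at most twice modulo an odd prime.

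\begin{lem}\label{open}
For positive integers $c_1,\dots,c_5$ there is a positive integer $R$ with the following property. For all $M\in\hZ$ and $x_1,\dots,x_5\in\hZ^\times$, every element of $\sum c_iP(x_i)+R\hZ$ equals $\sum c_iP(y_i)$ for some $y_1,\dots,y_5\in\hZ^\times$.
\end{lem}

\begin{proof}
We work at one prime at a time. Suppose first that $p\nmid6c_1\cdots c_5$. The derivative $P'(y)=1+M(2y-1)/2$ has at most one zero modulo $p$. So the units at which it does not vanish give at least $(p-1)/2$ values of $P$ modulo $p$. As $5(p-1)/2-4\ge p$, the Cauchy--Davenport theorem and Hensel's lemma show that every element of $\Z_p$ is attained.

For each of the other primes put $y_i=x_i+2pz_i$. The value changes by
$$
p\Big(\sum c_i\big(2+M(2x_i-1)\big)z_i+2pM\sum c_iz_i^2\Big).
$$
If $p^2\mid M$, varying $z_1$ alone gives all of $2pc_1\Z_p$, by Hensel's lemma. If $p^2\nmid M$, Lemma \ref{plane} gives all of $2p^3d\Z_p$, where $d$ depends only on the $c_i$.
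\end{proof}

The difficulty in the next statement is that a variable cannot be chosen independently at different primes. For example, a variable divisible by $4$ must be $0$, and is then lost at every prime.

\begin{prop}\label{local}
There is an absolute constant $k_0$ with the following property. For all $m\ge3$, all complete $\alpha=(\alpha_1,\dots,\alpha_{k_0})$, and all integers $N$ and $Q\ge1$, the congruence $\Phi_\alpha(x)\equiv N\pmod Q$ has a solution in $\cP_m^{k_0}$ whose entries are bounded in terms of $Q$ alone.
\end{prop}

\begin{proof}
Consider the compact space of triples $(\alpha,M,N)$, where $\alpha$ is an infinite complete sequence and $M,N\in\hZ$. Let $Y=\hZ^\times\cup\{0,\pm2,\pm3\}$, with $\pm6$ adjoined if $M\equiv2\pmod6$. Call a triple {\it good} if, for some $k$, there is an $x\in Y^k$ with five unit entries such that
$$
\sum_{i\le k}\alpha_iP(x_i)\equiv N\pmod R,
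$$
where $R$ is attached by Lemma \ref{open} to the five corresponding coefficients. For given $k$ this is an open condition, and by that lemma it implies that $N$ is attained exactly on $Y^k$.

It suffices to prove that every triple is good. Indeed, compactness then gives a uniform $k_0$. Every finite complete sequence extends to an infinite one, and Dirichlet's theorem lets us replace each unit entry by a bounded prime in its class modulo $2Q$.

Fix a triple. Let $C_l\subset\hZ$ be the closure of the set of finite subset sums of $(\alpha_i)_{i>l}$, and put $Z=\bigcap_lC_l$. Then
$$
C_0=\hZ,\qquad C_l=C_{l+1}\cup(\alpha_{l+1}+C_{l+1}),\qquad C_l+Z\subset C_l.
$$
For the last inclusion, note that a subset sum $s$ with indices in $(l,l']$ satisfies $s+C_{l'}\subset C_l$. Thus $Z$ is a closed submonoid of $\hZ$, and hence an ideal.

An {\it expansion} of $t\in\hZ$ is a sequence of digits $\varepsilon_i\in\{0,1\}$ with $t-\sum_{i\le l}\varepsilon_i\alpha_i\in C_l$ for all $l$. Every $t$ has an expansion. If some expansion has only finitely many ones, then $t\in\N+Z$. Fix a limit point $\sigma_\infty$ of the sequence $(\sigma_l)$. We claim:
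\begin{itemize}
\item[$(*)$] Let $y\in Y$, $y'\in\hZ^\times$ and $N=P(y)\sigma_\infty+(P(y')-P(y))t$. If $t$ has an expansion with at least five ones, then the triple is good.
\end{itemize}
To see this, cut the expansion after its fifth one, and let $R$ belong to those five coefficients. Extend the digits to a finite string with $\sum\varepsilon_i\alpha_i\equiv t\pmod R$. Pad it with zeros to a length $k$ with $\sigma_k\equiv\sigma_\infty\pmod R$. Now take $x_i=y'$ if $\varepsilon_i=1$, and $x_i=y$ otherwise.

\medskip
\noindent\textbf{Case 1.} {\it $Z=r\hZ$ for a positive integer $r$.}
Among any $r$ integers some nonempty subset has sum divisible by $r$. So if an expansion of $N$ has finitely many ones, we may add five disjoint later subsets of this kind and obtain another expansion of $N$. Apply $(*)$ with $y=0$ and $y'=1$.

\medskip
\noindent\textbf{Case 2.} {\it $G=\hZ/Z$ is infinite.}
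Then $Z$ contains no nonzero rational integer. Suppose that the triple is not good.

For $y\in Y$ let $U_y$ be the set of units of the form $P(y')-P(y)$ with $y'\in\hZ^\times$. If $U_y$ is nonempty, it is a product of uncountable subsets of the groups $\Z_p^\times$, and for $p\ge7$ its $p$-th factor meets at least two classes modulo $p$. Now $G$ either has a factor $\Z_p$ or has infinitely many nonzero primary factors. In both cases the image of $U_y$ in $G$ is uncountable.

Put $N_y=N-P(y)\sigma_\infty$. By $(*)$, we have $N_y/u\in\N+Z$ for every $u\in U_y$. Fix $u_0\in U_y$ and write $N_y\equiv nu_0\pmod Z$ with $n\in\N$. If $n\ne0$, multiplication by $n$ on $G$ has finite kernel, so the elements $nu_0/u$ lie in uncountably many classes modulo $Z$. This is impossible. Therefore
\begin{equation}\label{inZ}
N-P(y)\sigma_\infty\in Z\quad\text{whenever }U_y\ne\emptyset.
\end{equation}
Since $1\in U_0$, we obtain $N\in Z$.

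Let $c=3$ if $M$ is odd, $c=6$ if $M\equiv2\pmod6$, and $c=2$ otherwise. We check that $U_{\pm c}\ne\emptyset$. There is no obstruction at a prime $p$ for which $P$ takes two values modulo $p$ on units. This covers $p\ge5$. As $P(1)=1$ and $P(-1)=M-1$, it also covers $p=2,3$ unless $p\mid M-2$. In that remaining case $p\mid c$ and $P(\pm c)\equiv0\not\equiv P(1)\pmod p$, as required.

By \eqref{inZ} and the identity
$$
(c+1)P(c)-(c-1)P(-c)=2c^2,
$$
we get $2c^2\sigma_\infty\in Z$. Since $2c^2\notin Z$, it follows that $\sigma_\infty+1\notin Z$.

Take an expansion of $-1$. It has infinitely many ones, because $-1\notin\N+Z$. It also has a zero, since otherwise $-1-\sigma_l\in C_l$ for all $l$, whence $-1-\sigma_\infty\in Z$. Let $i$ be the position of its first zero. By completeness, $\sigma_{i-1}+1$ is a subset sum of $\alpha_1,\dots,\alpha_i$. Replacing the first $i$ digits accordingly gives an expansion of $0$ with infinitely many ones. As $N\in Z$, this is also an expansion of $N$. Now $(*)$ with $y=0$ and $y'=1$ gives a contradiction.
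\end{proof}

The last tool is a weighted version of Hua's theorem on a linear and a quadratic equation in seven primes. The proof follows his method.

\begin{prop}\label{primes}
Let $\beta=(\beta_1,\dots,\beta_7)$ be a sequence of positive integers, and let $r=(1,\dots,1,-1)$. There is a positive integer $Q$ with the following property. If $(j,b)\equiv F_\beta(r)\pmod Q$ and $j$ is sufficiently large in terms of $\beta$ and $b$, then $F_\beta(x)=(j,b)$ has a solution with every $|x_i|$ prime.
\end{prop}

\begin{proof}
Put $H=\sqrt{2j+b}$. We must solve $\sum\beta_ix_i=b$ and $\sum\beta_ix_i^2=H^2$. Choose nonzero reals $\xi_i$ with $\sum\beta_i\xi_i=0$ and $\sum\beta_i\xi_i^2=1$. Let $I_i$ be the interval between $2\xi_i/3$ and $4\xi_i/3$, and set
$$
S_i(\theta)=\sum_{x\in HI_i,\ |x|\text{ prime}}(\log|x|)\,e\big(\beta_i(\theta_1x+\theta_2x^2)\big).
$$
The weighted number of solutions is the integral of $S_1\cdots S_7\,e(-b\theta_1-H^2\theta_2)$ over $[0,1]^2$. We use three standard estimates, with constants depending on $\beta$.
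\begin{enumerate}
\item[(a)] There is a constant $\kappa$ such that $S_i(\theta)\ll H(\log H)^{-8}$, unless some positive integer $q\le(\log H)^\kappa$ satisfies $\|q\theta_\nu\|\le(\log H)^\kappa H^{-\nu}$ for $\nu=1,2$. This is the Vinogradov--Hua estimate; see \cite{hua} and \cite[Theorem 1.3]{ms}.
\item[(b)] $\int|S_i|^6\ll H^3(\log H)^7$. Indeed, there are $O(H^3\log H)$ pairs of integer triples of size $O(H)$ with equal sums and equal sums of squares \cite{bb}.
\item[(c)] If $\gcd(c_1,c_2,q)=1$, the sum $G_i(q,c)$ of $e(\beta_i(c_1x+c_2x^2)/q)$ over the units $x$ modulo $q$ is $O(q^{1/2+\epsilon})$ \cite{hua}.
\end{enumerate}
By (a), (b) and H\"older's inequality, the minor arcs contribute $O(H^4/\log H)$. By the Siegel--Walfisz theorem and partial summation, the major arcs contribute $(\mathfrak S\mathfrak J+o(1))H^4$ as $H\to\infty$ with $b$ fixed, where
\begin{align*}
\mathfrak J&=\int_{\mathbb R^2}e(-\theta_2)\prod_i\int_{I_i}e\big(\beta_i(\theta_1x+\theta_2x^2)\big)\,dx\,d\theta,\\
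\mathfrak S&=\sum_{q\ge1}\varphi(q)^{-7}\sum_{\substack{c_1,c_2\bmod q\\ \gcd(c_1,c_2,q)=1}}e\Big(-\frac{c_1b+c_2H^2}q\Big)\prod_iG_i(q,c).
\end{align*}
Each inner integral is $O((1+|\theta|)^{-1/2})$, so $\mathfrak J$ converges absolutely. It is the real density in $\prod I_i$ of the system defining $\xi$. It is positive because $\xi$ is an interior solution, nonsingular since its entries are not all equal.

By (c), the $q$-th term of $\mathfrak S$ is $O(q^{-3/2+\epsilon})$, uniformly in $j$ and $b$. Thus $\mathfrak S=\prod_p\chi_p$, where $\chi_p$ is the density of solutions in $p$-adic units, and $\prod_{p>p_1}\chi_p\ge1/2$ for some $p_1$ depending only on $\beta$.

At $r$, the Jacobian minor of the two equations with respect to $x_1,x_7$ is $-4\beta_1\beta_7$. Take $Q=\prod_{p\le p_1}p^f$ with $f>2\operatorname{ord}_p(4\beta_1\beta_7)$ for all $p$. If $(j,b)\equiv F_\beta(r)\pmod Q$ and $p\le p_1$, Hensel's lemma extends each choice of $x_2,\dots,x_6\equiv1\pmod{p^f}$ to a solution in units. So $\chi_p\ge p^{-5f}$. Hence $\mathfrak S\gg1$, and the proposition follows.
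\end{proof}

\section{Universal sums of generalized polygonal numbers of prime length}
In this section all implied constants are absolute, and ``large $m$'' means that $m$ exceeds an absolute constant. We first treat large integers, then construct sums with large exceptions, and then deduce the criteria for universality.

\begin{thm}\label{upper}
There is an absolute constant $C$ such that, for large $m$, every sum of order $m$ representing $1,\dots,m-4$ represents every $N\ge Cm^2$ over $\cP_m$. All but seven of the variables may be taken absolutely bounded.
\end{thm}

\begin{proof}
Arrange the coefficients in increasing order, take $n$ as in \eqref{prefix}, and put $x_i=0$ for $i>n$. Let $l=k_0+7$; then $l<n$ for large $m$. Apply Proposition \ref{primes} to $\beta=(\alpha_{k_0+1},\dots,\alpha_l)$ to obtain $Q$, and write $F_\beta(r)=(j_*,b_*)$. Let $p_0$ be the least prime congruent to $1$ modulo $2Q$. There are only finitely many possible $\beta$, so all these quantities are $O(1)$.

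Put $\tau=\sigma_n-\sigma_l$. By Proposition \ref{local}, we can choose bounded $x_1,\dots,x_{k_0}\in\cP_m$ whose contribution $v=O(M)$ satisfies
$$
N_1:=N-v-\tau-j_*M-b_*\equiv0\pmod Q.
$$
Let $\rho$ be the least non-negative residue of $N_1$ modulo $QM$. Then $Q\mid\rho$ and $\rho/(p_0-1)<M/2\le\sigma_n$. Write the integer part of $\rho/(p_0-1)$ as a subset sum of $\alpha_1,\dots,\alpha_n$, and delete the terms of index at most $l$. This leaves a set $J\subset\{l+1,\dots,n\}$ whose sum $s=\sum_{i\in J}\alpha_i$ satisfies
$$
0\le\delta:=\rho-(p_0-1)s<2^lp_0,\qquad Q\mid\delta.
$$

For $l<i\le n$, put $x_i=p_0$ if $i\in J$ and $x_i=1$ otherwise. These variables contribute $\tau+(p_0-1)s+MT(p_0)s$. What is left of $N$ is $jM+b$, where
$$
b=b_*+\delta,\qquad j=j_*+\frac{N_1-\rho}M-T(p_0)s.
$$
Since $Q\mid T(p_0)$, we have $(j,b)\equiv(j_*,b_*)\pmod Q$. Moreover $b=O(1)$ and $j=N/M+O(M)$. If $N\ge Cm^2$ with $C$ large enough, Proposition \ref{primes} supplies the remaining seven variables.
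\end{proof}

Modulo $3$, the pair $(T(x),x)$ is $(0,0)$, $(0,1)$ or $(1,2)$. Consequently
\begin{equation}\label{mod3}
F_{(1,1,3,\dots,3)}(x)\not\equiv(1,1)\pmod3
\end{equation}
for every integer vector $x$. Sums of this shape also occur in \cite{kp2}. For prime lengths, we can postpone the obstruction by placing powers of $2$ in front.

\begin{thm}\label{lower}
Let $M\ge24$.
\begin{enumerate}
\item[(i)] The sum $\Phi_{(1,1,3,\dots,3)}$ with $M-2\le\sigma\le M$ represents $1,\dots,m-4$. Over $\Z$ it misses $j(M+1)$ whenever $j\equiv1\pmod3$ and $0<2j<M-1$.
\item[(ii)] There is a sum of order $m$ that represents every non-negative integer up to $M^2/24$ over $\{0,\pm1,2\}$, but is not universal over any set containing no nonzero multiple of $4$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The first assertion follows from completeness. A representation of $j(M+1)$ has $F_\alpha(x)=(j+h,j-hM)$ for some integer $h$. The two inequalities in \eqref{range} exclude $h\ge1$ and $h\le-1$, and \eqref{mod3} excludes $h=0$.

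(ii) Let $w=2^f$ satisfy $M/24<w\le M/12$. Let $\tau$ be the least integer with $\tau\equiv2\pmod3$ and $(\tau-3)w\ge M$. Take
$$
\alpha=(1,2,4,\dots,2^{f-1},\ w,w,3w,\dots,3w),
$$
where the coefficients from $w$ onwards have sum $\tau w$. This sequence is complete, and $\sigma=(\tau+1)w-1<M+7w$.

The integers below $2w$ are subset sums. Any $N$ with $2w\le N<wM$ can be written as $jM+b$ with $0\le j<w$ and $2w\le b<2w+M$. For $0\le i<f$, we choose the variable with coefficient $2^i$ from $\{0,1\}$ or from $\{2,-1\}$, according as the $i$-th binary digit of $j$ is $0$ or $1$. These variables contribute a pair $(j,b')$ to $F_\alpha$, and $-w<b'<2w$ by \eqref{range}. Each of the two sets contains an even and an odd number, so successive choices give $b'\equiv b\pmod w$. Then $0<(b-b')/w<\tau$, and $b-b'$ is a subset sum of the remaining coefficients. Thus every $N<wM$ is represented over $\{0,\pm1,2\}$.

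Now suppose that $\Phi_\alpha(x)=wM+10w$ and that no $x_i$ is a nonzero multiple of $4$. Write $F_\alpha(x)=(w+h,10w-hM)$. By \eqref{range}, $h\ge1$ would give $M-1\le11w$, and $h\le-1$ would give $M+9w\le\sigma$. Both are false, so $F_\alpha(x)=(w,10w)$.

Reduction modulo $2$ shows that $x_1$ and $T(x_1)$ are even. Hence $4\mid x_1$, and so $x_1=0$. Dividing by $2$ and repeating, we find $x_1=\cdots=x_f=0$. The other variables then give the value $(1,10)$ of $F_{(1,1,3,\dots,3)}$, contrary to \eqref{mod3}.
\end{proof}

Part (i) shows that the exponent in Theorem \ref{upper} cannot be lowered, even over $\Z$. We now have the analogue of the ``$15$-theorem'' for prime lengths.

\begin{thm}\label{main}
Let $m$ be large and $\cP_m\subset X\subset\Z$. A sum of order $m$ is universal over $X$ if and only if it represents every positive integer up to $Cm^2$ over $X$. If $X$ contains no nonzero multiple of $4$, then
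$$
\tfrac1{24}(m-2)^2<\gamma_m(X)\le Cm^2.
$$
This applies to $X=\cP_m$, and to the set consisting of $0$ and the squarefree integers.
\end{thm}

\begin{proof}
Combine Theorem \ref{upper} and Theorem \ref{lower}(ii).
\end{proof}

The quadratic growth is caused by the absence of finitely many lengths, as the next theorem shows. For large $m$ it also contains the linear bound of Kim and Park \cite{kp}.

\begin{thm}\label{transfer}
There is an absolute constant $K$ such that, for large $m$, every sum of order $m$ representing all positive integers up to $Km$ over $\Z$ is universal over $\cP\cup\{x\in\Z:|x|\le K\}$.
\end{thm}

\begin{proof}
Arrange the coefficients in increasing order. By \eqref{prefix}, there are only finitely many possibilities for $\alpha'=(\alpha_1,\dots,\alpha_6)$, and $\alpha_1=1$. Apply Lemma \ref{plane} to
$$
\Lambda=\Big\{z\in\Z^6:\sum\alpha_iz_i=0\Big\},\qquad q(z)=\frac12\sum\alpha_iz_i^2,
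$$
and put $D=2d=O(1)$. We shall take $K\ge D$.

We claim that for $y\in\Z^6$, $(\lambda,\mu)\in D\Z^2$ and $Q\ge1$, there is a $y'\in\Z^6$ with entries in $[0,2Q)$ such that
\begin{equation}\label{move}
F_{\alpha'}(y')\equiv F_{\alpha'}(y)+(\lambda,\mu)\pmod Q.
\end{equation}
First add $\mu$ to $y_1$. This corrects the second coordinate and changes the first by $\mu y_1+T(\mu)\in d\Z$. Next add a vector $z\in\Lambda$. This preserves the second coordinate and changes the first by $q(z)$ plus an integral linear form in $z$. By Lemma \ref{plane} and the Chinese remainder theorem, that change can be any multiple of $d$ modulo $Q$. Reducing the entries modulo $2Q$ proves the claim.

Write $N=N'+DMh$ with $0\le N'<DM$, and let $x$ represent $N'$. By \eqref{range}, $\sum\alpha_iT(x_i)\le2D$. So all $x_i$ are $O(1)$, and at most $2D$ of them lie outside $\{0,1\}$.

For large $m$, the indices $7,\dots,16D+6$ belong to the complete sequence in \eqref{prefix}. At least $7D$ of the corresponding variables have a common value $\varepsilon\in\{0,1\}$. Among these indices choose seven disjoint nonempty sets whose coefficient sums $\beta_1,\dots,\beta_7$ are divisible by $D$. Then $\beta_i=O(1)$ and $F_\beta(r)\in D\Z^2$. Let $Q=O(1)$ be given by Proposition \ref{primes}.

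Put $y=(x_1,\dots,x_6)$. By \eqref{move} there is a bounded $y'$ such that
$$
(j,b):=F_{\alpha'}(y)+\Big(Dh,\ \varepsilon\sum\beta_i\Big)-F_{\alpha'}(y')\equiv F_\beta(r)\pmod Q.
$$
Here $b=O(1)$ and $j=Dh+O(1)$. Hence there is an absolute $h_0$ such that, for $h\ge h_0$, we can solve $F_\beta(v)=(j,b)$ with all $|v_i|$ prime. Replace $y$ by $y'$, and give every variable in the $i$-th chosen set the value $v_i$. This adds $(Dh,0)$ to $F_\alpha(x)$, and so yields the required representation of $N$.

If $h<h_0$, then $N<Dh_0M$. For $K\ge Dh_0$ it is represented by hypothesis, and \eqref{range} shows that all variables are $O(1)$. It remains to take $K$ larger than the absolute bounds that have occurred.
\end{proof}

Thus, for $L\ge\log_2K$ and large $m$, a sum is universal over $P_{L,\emptyset}$ exactly when it is universal, and $\gamma_m(P_{L,\emptyset})\le Km$. It also follows that, for large $m$, the sum in Theorem \ref{lower}(ii) is universal over $\Z$ although it is not universal with squarefree lengths.

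\section{Universal sums with small coefficients}
Here the variables range over $\Z$, and intervals are sets of integers. Let $\gamma'_m$ be the largest truant of a non-universal sum of order $m$ whose coefficients are all less than $m-2$. This is the optimal bound in the universality criterion for such sums. We first show how to carry a truant from one order to all much larger orders.

\begin{lem}\label{stretch}
Let $\alpha$ be complete with $\sigma\ge M-2$, and suppose that the sum $\Phi_\alpha$ of order $m$ has truant $N$. Let $A$ be the least integer with $N<A(M+1)$, and assume $M\ge2A+2$. Then, for every sufficiently large $u$, there is a sum of order $m+u$, with coefficients less than $M+u$, whose truant is $N+Au$.
\end{lem}

\begin{proof}
Let $E_j$ be the set of $b$ for which $(j,b)$ is a value of $F_\alpha$. Then $E_0=[0,\sigma]$. For $0\le j\le A$, the least and greatest elements of $E_j$ are $-j$ and $\sigma+j$. Indeed, $j$ is a subset sum; put $x_i=-1$ on that subset and $0$ elsewhere, and then replace each $x_i$ by $1-x_i$.

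Let $h$ be the largest integer with $N-h(M-1)>\sigma$. Since $N>\sigma$ and $N-A(M-1)<2A\le\sigma$, we have $0\le h<A$. Put
$$
t=A-h,\qquad g=\min\{\sigma+1,\ t(M-1)\}>2A.
$$

The subset sums of $g,g+1,\dots,2g$ form the set $\{0,s\}\cup[g,s-g]$, where $s$ is their total. This shape is preserved on adjoining further terms from $[g,2g]$, so for large $u$ we can arrange that the total is $u$. Adjoin also $t-1$ copies of $u$. The subset sums of all these new coefficients form the set
$$
W=\{0,u,\dots,tu\}\cup\bigcup_{i=0}^{t-1}[iu+g,(i+1)u-g].
$$
Let $\Psi$ be the sum of order $m+u$ having both the old and the new coefficients. They are all less than $M+u$ when $u$ is large.

By \eqref{range}, a representation by $\Psi$ of an integer at most $N+Au$ has first coordinate $j\le A$, because
$$
N+Au<A(M+u+1)\le(A+1)(M+u-1).
$$
As $g>A$, its new variables lie in $\{0,1\}$. Up to $N+Au$, therefore, the integers represented by $\Psi$ are those in
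$$
\bigcup_{j=0}^A\big(j(M+u)+E_j+W\big).
$$

\medskip
\noindent\textbf{Step 1.} {\it $\Psi$ misses $N+Au$.}
Otherwise $(A-j)u+\delta\in W$ for some $j\le A$ and $b\in E_j$, where $\delta=N-jM-b$. This $\delta$ is nonzero and bounded independently of $u$. For large $u$, it follows that either $j>h$ and $\delta\ge g$, or $j<A$ and $\delta\le-g$.

If $j>h$, then $\delta\le N-(h+1)(M-1)$. This is at most $\sigma$, and is less than $2A+(t-1)(M-1)\le t(M-1)$. So $\delta<g$.

If $j<A$, then $\delta\ge N-(A-1)(M+1)-\sigma$. This is at least $-\sigma$, and exceeds
$$
h(M-1)-(A-1)(M+1)=-t(M-1)+M+1-2A.
$$
So $\delta>-g$. Both alternatives are impossible.

\medskip
\noindent\textbf{Step 2.} {\it $\Psi$ represents every smaller non-negative integer.}
For $0\le i<A$ and $\max\{0,i-t+1\}\le j\le i$, the set $j(M+u)+E_j+W$ contains, for large $u$, the interval
$$
[\,iu+j(M-1)+g,\ (i+1)u+j(M+1)+\sigma-g\,].
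$$
For fixed $i$ these intervals overlap. Hence $\Psi$ represents all of $[iu+\lambda_i,(i+1)u+\rho_i]$, where
$$
\lambda_i=g+(M-1)\max\{0,i-t+1\},\qquad\rho_i=i(M+1)+\sigma-g.
$$
Put $\rho_{-1}=-1$ and $\lambda_A=N$. Every remaining integer has the form $iu+y$ with $0\le i\le A$ and $\rho_{i-1}<y<\lambda_i$. Since all $\rho_i\ge-1$ and $\lambda_{A-1}=g+h(M-1)\le N$, we have $0\le y<N$. So $y=jM+b$ with $b\in E_j$, where we choose $j=0$ if $y\le\sigma$.

We show that $i-t\le j\le i$. If $i>t$, then
$$
j(M+1)+\sigma\ge y>\rho_{i-1}>(i-t-1)(M+1)+\sigma,
$$
which gives the lower bound. For the upper bound we may assume $j>0$, so that $y\ge g$. If $i<A$, this forces $\lambda_i=g+(i-t+1)(M-1)\le(i+1)(M-1)$. The inequality $\lambda_i\le(i+1)(M-1)$ holds for $i=A$ as well. As $j(M-1)\le y<\lambda_i$, we get $j\le i$.

Thus $(i-j)u\in W$, and $iu+y=j(M+u)+b+(i-j)u$ is represented by $\Psi$.
\end{proof}

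\begin{thm}\label{exact}
There are integers $A\ge1$ and $B$ such that $\gamma'_m=A(m-2)+B$ for all sufficiently large $m$. For these $m$, a sum with coefficients less than $m-2$ is universal if and only if it represents $1,2,\dots,A(m-2)+B$, and no smaller bound has this property.
\end{thm}

\begin{proof}
By Theorems \ref{lower}(i) and \ref{transfer}, we have $M-2<\gamma'_m\le Km$ for large $m$. A sum attaining $\gamma'_m$ represents $1,\dots,m-4$ and has coefficients at most $M-1$. By \eqref{prefix}, its whole coefficient sequence, in increasing order, is complete, and $\sigma\ge M-2$.

Let $A_m$ be the least integer with $\gamma'_m<A_m(M+1)$, and put $B_m=\gamma'_m-A_mM$. The $A_m$ are bounded and $B_m<A_m$. Restrict to $m$ so large that $M\ge2A_m+2$ throughout, and let $(A,B)$ be the lexicographically largest pair $(A_m,B_m)$ that occurs.

Lemma \ref{stretch}, applied at an order where this pair occurs, gives $\gamma'_m\ge AM+B$ for all sufficiently large $m$. For the reverse inequality, if $A_m=A$ then $B_m\le B$. If $A_m<A$, then $\gamma'_m<(A-1)(M+1)<AM+B$ for large $m$.
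\end{proof}

\end{document}
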